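# A short proof that Bigelow's generators compute Khovanov homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Droz and Wagner proved that the free abelian group on the Bigelow generators of a grid diagram carries a differential whose homology is Khovanov homology. We give a short proof over $\mathbb Z$, with both gradings. The small complex is an explicit quotient of Khovanov's complex. The cancellation follows from the triangle inequality for the areas of three discs. The gradings are identified by counting turns and by expanding one square.

## 1. Introduction

**Known results.** Bigelow [Bi] expressed the Jones polynomial as a graded count of tuples of intersection points between arcs and figure-eight curves. Manolescu [Ma] identified these tuples with generators of the Seidel–Smith complex. He observed that, for the trefoil, their bigrading $(P,J)$ is compatible with Khovanov homology. Droz and Wagner [DW, Theorem 1] proved for every grid diagram that these generators support a complex computing Khovanov homology.

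I know of no other proof of that statement. There are related Floer-theoretic theorems, by Abouzaid–Smith [AS] and Cheng [Ch] in characteristic zero, and by LePage–Shende [LS] over $\mathbb Z$ for Aganagic's model. They rely on holomorphic curves and Fukaya categories, so the proof to compare with is that of [DW].

**What is new.** The theorem is Droz and Wagner's. So is the plan of matching generators with certain oriented Kauffman states and cancelling the other states by a winding-number filtration. The new contribution is a direct argument for each of the four steps that carry the work. The comparison below refers to the arXiv version of [DW].

| Step | In [DW] | Here |
|---|---|---|
| The differential is filtered | Inspection of 18 local pictures | The triangle inequality (Lemma 1) |
| Cancellation | A splitting into hypercubes, and a generalized Gaussian elimination lemma proved in an appendix | One triangular change of basis (Lemma 2) |
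| $P=i-j$ | An enlarged set of generators, a table of elementary moves, and a reduction of 16 further cases | A count of turns (Lemma 4) |
| $J=j$ | Five auxiliary gradings and a case analysis, of which one case is written out | The expansion of one square (Lemma 5) |

The proof uses the definition of the Khovanov complex and elementary facts about plane curves and chain complexes. It uses no result of [DW].

Three further ideas deserve credit. The change of basis in Lemma 2 is the mechanism of algebraic discrete Morse theory [Ko]. The pairing in Lemma 5 is a variant of the pairing $\mathcal J$ of [MOST]. A monotonicity property similar to Lemma 1 underlies the cellularity of Khovanov's arc algebra [BS].

## 2. The statement

We follow the conventions of [DW]. Let $D$ be the rectangular link diagram of a grid of size $n$. It consists of $n$ horizontal segments (*rows*) and $n$ vertical segments (*columns*), all on distinct lines. Their ends are the $2n$ *corners*, labelled $X$ and $O$. Rows are oriented from $O$ to $X$, columns are oriented from $X$ to $O$, and columns pass over rows.

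The corners and crossings are the *vertices* of $D$, and they cut $D$ into *edges*. Let $w=n_+-n_-$ be the writhe. Let $\operatorname{rot}(D)$ be the number of counterclockwise Seifert circles minus the number of clockwise ones.

Around each column draw a thin figure-eight, clockwise around the top corner and counterclockwise around the bottom corner. Its highest and lowest points divide it into two branches. The *ascending* branch runs through the lower right and upper left. The *descending* branch runs through the upper right and lower left. The figure-eight meets the line of its column only at its highest point, its lowest point and its double point. The double point lies on no row.

Let $\mathcal Z$ be the set of points where figure-eights meet rows. There is one beside each corner. There are two beside each crossing, one on each branch. Write $\bar z$ for the vertex beside $z\in\mathcal Z$.

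A *Bigelow generator* is a subset $g\subset\mathcal Z$ with exactly one point on each row and on each figure-eight. Let $\mathcal G$ be the set of generators, and let $\mathbf x\in\mathcal G$ consist of the points beside the $X$'s. Define:

- $\bar P(g)$, the number of points of $g$ on ascending branches;
- $T(g)$, the number of pairs of points of $g$ with one north-east of the other;
- $Q(g)$, the total winding number about the $2n$ corners of the closed curves that go from $g$ to $\mathbf x$ along rows and return along figure-eights.

The two gradings are
$$P(g)=\bar P(g)-\bar P(\mathbf x)-\operatorname{rot}(D)-w,$$
$$J(g)=2T(g)-2Q(g)-2T(\mathbf x)+\operatorname{rot}(D)+w.$$

**Theorem** (Droz–Wagner). *The free abelian group $B$ on $\mathcal G$ has a differential $\delta$ that preserves $J$ and raises $P$ by $1$, and whose homology in bidegree $(P,J)=(i-j,\,j)$ is $\mathrm{Kh}^{i,j}(D;\mathbb Z)$. The complex $(B,\delta)$ is homotopy equivalent to the Khovanov complex. The same holds for odd Khovanov homology.*

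## 3. States and flows

We recall the Khovanov complex $(C,d)$ from [Kh, Vi]. At a crossing of $D$, the 0-smoothing joins south to west and north to east. The 1-smoothing joins north to west and south to east.

A *state* $s$ is a choice of smoothing at each crossing, together with an orientation of each resulting circle. A counterclockwise circle has sign $+$ and a clockwise circle has sign $-$. These signs stand for the usual labels $1$ and $x$. Let $\operatorname{rot}(s)$ be the sum of the signs. Put $\varepsilon_c=-1$ if the crossing $c$ is 0-smoothed, and $\varepsilon_c=+1$ otherwise. The group $C$ is free on the states, with gradings
$$i=\#\{\text{1-smoothings}\}-n_-=\tfrac12\Big(w+\sum_c\varepsilon_c\Big),\qquad j=i+w+\operatorname{rot}.\tag{1}$$

The terms of $ds$ are all the states obtained by changing one 0-smoothing to a 1-smoothing, keeping the orientations of the circles not involved, and lowering $\operatorname{rot}$ by $1$. Each has coefficient $\pm1$. On the circles that merge or split, this is the usual rule:
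$$(+,+)\to(+),\qquad(\pm,\mp)\to(-),\qquad(+)\to(\pm,\mp),\qquad(-)\to(-,-).\tag{2}$$
The odd complex [ORS] has the same description with other coefficients $\pm1$. We never use the signs of the coefficients, so the proof covers both theories.

A *flow* is an orientation of the edges of $D$ with as many edges entering as leaving each vertex. A state is the same thing as a flow together with a compatible smoothing at each crossing. A flow has three kinds of crossing.

- **Through:** both strands go straight through, in directions $(u,0)$ and $(0,v)$ with $u,v=\pm1$. Exactly one smoothing is compatible. It has $\varepsilon_c=uv$ and makes one left turn and one right turn.
- **Marked:** the row edges enter and the column edges leave. Both smoothings are compatible. The 0-smoothing makes two right turns and the 1-smoothing makes two left turns.
- **Bad:** the column edges enter and the row edges leave. Both smoothings are compatible. The 0-smoothing makes two left turns and the 1-smoothing makes two right turns.

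A corner is also called *marked* if its row edge enters and its column edge leaves. A state is *bad* if it has a bad crossing, and *good* otherwise. Since a simple closed curve turns through $\pm2\pi$,
$$4\operatorname{rot}(s)=\#\{\text{left turns}\}-\#\{\text{right turns}\}.\tag{3}$$

## 4. Cancelling the bad states

The *disc* of a circle in a state is the formal sum of the regions of $D$ that it encloses. Let $F(s)$ be the sum of the discs of $s$, each taken with the sign of its circle. The boundary of $F(s)$ is the flow of $s$. Let $A(s)$ be the signed area of $F(s)$. By Green's formula, $A(s)$ depends only on the flow.

**Lemma 1.** *If $r$ is a term of $ds$, then either $r$ has the same flow as $s$, or $A(r)<A(s)$.*

*Proof.* Three circles are involved: a pair on one side of the change and a single circle on the other. One of their three discs is the sum of the other two. This large disc belongs to the single circle if the pair lie side by side, and to the outer circle if the pair are nested.

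In every case of (2),
$$F(s)-F(r)=\Delta_1+\Delta_2-\Delta_3$$
for some numbering $\Delta_1,\Delta_2,\Delta_3$ of the three discs. If $\Delta_3$ is the large disc, this difference is zero, so the flows agree. Otherwise it is twice one of the small discs, which has positive area. ∎

**Lemma 2.** *There is an acyclic bigraded subcomplex $N\subset C$ such that the good states form a basis of $C/N$.*

*Proof.* Order the crossings. Let $U$ be the set of bad states whose first bad crossing is 0-smoothed. For $s\in U$, let $s'$ be obtained by changing that smoothing and keeping the flow. The pairs $\{s,s'\}$ partition the bad states.

Passing from $s$ to $s'$ replaces two left turns by two right turns. By (3) this lowers $\operatorname{rot}$ by $1$, so $s'$ is a term of $ds$. Any other term with the same flow comes from changing a different crossing, so it still lies in $U$. Since $A(s')=A(s)$, Lemma 1 gives
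$$ds=\pm s'+(\text{terms in }U)+(\text{terms of area less than }A(s')).$$

List the good states and the elements of $U$ first, and then the states $s'$ in order of increasing area. Then $ds$ equals $\pm s'$ plus earlier states. Replacing every $s'$ by $ds$ therefore gives a new basis of $C$ over $\mathbb Z$. Take
$$N=\bigoplus_{s\in U}\big(\mathbb Z\,s\xrightarrow{\ \cong\ }\mathbb Z\,ds\big).\qquad∎$$

## 5. The good states are Bigelow's generators

Count a left turn as $+1$ and a right turn as $-1$. For $z\in\mathcal Z$, put $t(z)=+1$ if $z$ is on a descending branch and $t(z)=-1$ if it is on an ascending branch. Then
$$\sum_{z\in g}t(z)=n-2\bar P(g).\tag{4}$$

**Lemma 3.** *There is a bijection $g\mapsto s_g$ from $\mathcal G$ to the good states, with the following properties. The marked vertices of $s_g$ are the $\bar z$ with $z\in g$. Each row flows towards its marked vertex, and each column flows away from its marked vertex. Each arc at $\bar z$, for $z\in g$, turns by $t(z)$.*

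*Proof.* In a flow without bad crossings, no two consecutive edges of a column point at each other. So all the edges of a column point away from one of its vertices, possibly an end. Since inflow equals outflow, this vertex is marked, and it is the only marked vertex of the column. In the same way, each row flows towards its unique marked vertex.

Conversely, choose a set of vertices with one on each row and one on each column. Direct the rows towards them and the columns away from them. The chosen vertices are then marked, and every other crossing is a through crossing. At every other corner the column edge enters and the row edge leaves. So this is a flow without bad crossings.

To obtain a state, it remains to choose left or right at each marked crossing. These two choices match the two points $z$ beside that crossing, which have opposite values of $t$.

At a marked corner there is only one point $z$, and the turn is forced. It equals $t(z)$. Indeed, at a top corner whose row extends to the right, $z$ is on the descending branch. The flow arrives heading west and leaves heading south, which is a left turn. Reflecting the corner horizontally or vertically changes the sign of both the turn and $t(z)$. ∎

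## 6. The gradings

Regard $i$, $j$, $\operatorname{rot}$ and $\varepsilon_c$ as functions of $g$ by evaluating them on $s_g$. Write $\doteq$ for equality up to a constant independent of $g$.

The flow of $s_{\mathbf x}$ is the orientation of $D$. So $s_{\mathbf x}$ consists of the Seifert circles, and it has $i=0$ and $j=\operatorname{rot}(D)+w$. Thus $P=i-j$ and $J=j$ hold at $\mathbf x$, and it suffices to prove both identities up to constants.

**Lemma 4.** $P=i-j$.

*Proof.* Count the turns in (3). A through crossing contributes $0$. A marked crossing $\bar z$, with $z\in g$, contributes $2t(z)$. A corner $\bar z$ contributes $t(z)$ if $z\in g$. Otherwise it is traversed in the opposite direction and contributes $-t(z)$. Hence
$$4\operatorname{rot}=2\sum_{z\in g}t(z)-\sum_{z\in\mathcal Z,\ \bar z\text{ a corner}}t(z)\ \doteq\ -4\bar P,$$
by (4). By (1), $i-j\doteq-\operatorname{rot}\doteq P$. ∎

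**Lemma 5.** $J=j$.

*Proof.* For points $a=(a_1,a_2)$ and $b=(b_1,b_2)$, put
$$\langle a,b\rangle=\operatorname{sgn}(a_1-b_1)\operatorname{sgn}(a_2-b_2),\qquad\operatorname{sgn}0=0.$$
Extend this to a symmetric bilinear form on formal sums of points. Regard $g$ as the sum of its points, let $\bar g=\sum_{z\in g}\bar z$, and let $\Pi$ be the sum of the corners. We compute
$$S=\big\langle\,\bar g-\tfrac12\Pi,\ \bar g-\tfrac12\Pi\,\big\rangle$$
in two ways.

*First computation: rows against columns.* For a row or column $L$, let $m_L$ be its marked vertex minus half the formal sum of its two ends. The sum of the $m_L$ over the rows is $\bar g-\frac12\Pi$, and so is the sum over the columns. Hence $S=\sum\langle m_H,m_V\rangle$, summed over all rows $H$ and columns $V$.

Let the lines of $H$ and $V$ meet at $c$. For $a\in H$ and $b\in V$ we have $\langle a,b\rangle=\operatorname{sgn}(a_1-c_1)\operatorname{sgn}(c_2-b_2)$. Now let $a,b$ be the marked vertices of $H,V$, and let $a',a''$ and $b',b''$ be their ends. Then $\langle m_H,m_V\rangle=uv$, where
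$$u=\operatorname{sgn}(a_1-c_1)-\tfrac12\operatorname{sgn}(a'_1-c_1)-\tfrac12\operatorname{sgn}(a''_1-c_1),$$
$$v=\operatorname{sgn}(c_2-b_2)-\tfrac12\operatorname{sgn}(c_2-b'_2)-\tfrac12\operatorname{sgn}(c_2-b''_2).$$

Since $H$ flows towards $a$, the number $u$ is the average of the rightward flow of $H$ on the two sides of $c$. Here the flow is $\pm1$ on $H$ and $0$ beyond its ends. Likewise $v$ is the average upward flow of $V$ at $c$.

So $uv=0$ if $c$ is not a vertex or is a marked crossing, and $uv=\varepsilon_c$ at a through crossing. At a corner, $uv$ does not depend on $g$, because reversing the flow there negates both factors. Therefore
$$S\doteq\sum_{c\text{ through}}\varepsilon_c.\tag{5}$$

*Second computation: expanding the square.* By the definition of $T$, we have $\langle\bar g,\bar g\rangle=4T-n(n-1)$. So $S\doteq4T-\langle\bar g,\Pi\rangle$.

Replacing $\bar z$ by $z$ affects only its pairings with the two ends of its own column, which were both $0$. If $\bar z$ is a crossing, the two new pairings cancel. If $\bar z$ is a corner, they are $0$ and $t(z)$, because $t(z)=+1$ exactly at the upper right and lower left. Hence
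$$S\doteq4T-\langle g,\Pi\rangle+\sum_{z\in g,\ \bar z\text{ a corner}}t(z).\tag{6}$$

To find $\langle g,\Pi\rangle$ we compute $Q$. The winding number about a corner $p$ is a sum over the passages across the vertical line through $p$. A rightward passage counts $+\frac12$ below $p$ and $-\frac12$ above $p$. Leftward passages count the opposite.

- When a point $z$ moves along a row, each passage counts $-\frac14$ times the change in $\langle z,p\rangle$. So the paths from $g$ to $\mathbf x$ contribute $\frac14\langle g-\mathbf x,\Pi\rangle$ to $Q$.
- A point moving along a figure-eight crosses only the line through that figure-eight's two corners. At the double point their two counts cancel. Passing from the ascending to the descending branch counts $-1$ in total: the passage is either rightward above both corners or leftward below both. The reverse passage counts $+1$. So the paths from $\mathbf x$ to $g$ contribute $\bar P(g)-\bar P(\mathbf x)$.

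Thus
$$\langle g,\Pi\rangle\doteq4Q-4\bar P.\tag{7}$$

*Comparison.* A marked crossing $\bar z$, with $z\in g$, has $\varepsilon_{\bar z}=t(z)$. Using (1) and (5), then (6) and (7), and then (4), we obtain
$$2i\ \doteq\ S+\sum_{z\in g,\ \bar z\text{ a crossing}}t(z)\ \doteq\ 4T-4Q+4\bar P+\sum_{z\in g}t(z)\ \doteq\ 2J+2P.$$
So $J\doteq i-P$, and $i-P=j$ by Lemma 4. ∎

## 7. Proof of the theorem

By Lemmas 2 and 3, the map $g\mapsto s_g+N$ is an isomorphism of abelian groups $B\to C/N$. Let $\delta$ be the differential that $d$ induces on this quotient. By Lemmas 4 and 5, the isomorphism takes $(P,J)$ to $(i-j,\,j)$. So $\delta$ preserves $J$ and raises $P$ by $1$.

Since $N$ is acyclic, the projection $C\to C/N$ is an isomorphism on homology in every bidegree. Both complexes are bounded complexes of free abelian groups, so the projection is a homotopy equivalence. As noted in Section 3, the argument applies unchanged to the odd complex. ∎
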